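\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Class groups and fine Selmer groups]
{Class groups of division fields and fine Selmer groups of elliptic curves:
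a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiranouchi and Ohshita proved that, for an elliptic curve $E$ over $\Q$
satisfying certain conditions, the part of the class group of $\Q(E[p^n])$
cut out by $E[p^n]$ is dual, up to bounded error, to two copies of the fine
Selmer group of $E[p^n]$ over $\Q(\mu_{p^n})$. In this article, we give a
short proof of their theorem, based on a parity argument and a count of
cocycles on a group with two generators. The proof does not need their
hypothesis on complex multiplication. It also shows that the comparison map
is injective, and bounds its cokernel explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E$ over $\Q$ and an odd prime $p$ of good reduction.
For $n\ge1$, write $K_n^E:=\Q(E[p^n])$ and $K_n:=\Q(\mu_{p^n})$, so that
$K_n\subseteq K_n^E$ by the Weil pairing. Sairaiji and Yamauchi
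\cite{SY1}, \cite{SY2} and Hiranouchi \cite{Hi} bounded the $p$-part of the
class number of $K_n^E$ from below using the rank of $E(\Q)$, and Ohshita
\cite{Oh} extended such bounds to more general Galois representations.
Hiranouchi and Ohshita \cite{HO} then singled out a quotient $A_n^E$ of the
class group and determined it, up to bounded error, in terms of the fine
Selmer group over $K_n$. From this they derived an analogue of Iwasawa's
class number formula. The purpose of this paper is to give a simpler proof of
their comparison theorem.

\subsection{The statement of the main result}

We begin with the objects to be compared. Put
\[
G_n:=\Gal(K_n^E/K_n),\qquad
C_n:=\Cl(\cO_{K_n^E}[1/p]),\qquad
R_n:=(\Z/p^n\Z)[\Gal(K_n/\Q)].
\]
A basis of $E[p^n]$ gives a representation
$\rho_n\colon G_\Q\to GL_2(\Z/p^n\Z)$. Let $\sigma\in G_\Q$ act on the right
of the matrix algebra $M_2(\Z/p^n\Z)$ by $X\mapsto X\rho_n(\sigma)$.
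As in \cite{HO}, we consider the $R_n$-module
\[
A_n^E:=M_2(\Z/p^n\Z)\otimes_{\Z[G_n]}C_n,\qquad
\sigma(X\otimes a):=X\rho_n(\sigma)^{-1}\otimes\sigma a,
\]
and its dual $(A_n^E)^\vee=\Hom(A_n^E,\Z/p^n\Z)$ with the contragredient
action. The \emph{fine Selmer group} $\Sel_p(K_n,E[p^n])$ consists of the
classes in the classical $p^n$-Selmer group of $E$ over $K_n$ that are
locally trivial above $p$.

Our bound involves two constants. Let $\widetilde E$ be the reduction of $E$
modulo $p$, and put
\[
t:=\#\widetilde E(\F_{p^3})[p^\infty].
\]
If $p\ge5$, put $s:=0$. If $p=3$, let $s$ be the number of places of
$K_\infty:=\bigcup_nK_n$ above the primes of additive reduction of $E$.
This number is finite, since each prime $\ell\ne p$ topologically generates
an open subgroup of $\Z_p^\times=\Gal(K_\infty/\Q)$.

\begin{thm}\label{thm:main}
Assume that $E$ has good reduction at the odd prime $p$, and that the
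following two conditions hold.
\begin{itemize}
\item[\rm(C1)] The $\F_p$-representation $E[p]$ of $G_{K_\infty}$ is
absolutely irreducible.
\item[\rm(C2)] The group $E(K_{n,v})[p]$ vanishes whenever $n\ge1$ and $v$ is
a place of $K_n$ of potentially multiplicative reduction for $E$.
\end{itemize}
Then, for every $n\ge1$, there is an injective $R_n$-homomorphism
\[
r_n\colon\Sel_p(K_n,E[p^n])^{\oplus2}\longrightarrow(A_n^E)^\vee
\]
with $\#\Coker(r_n)\le(9^st^4)^2$. In particular, the orders of $\Ker(r_n)$
and $\Coker(r_n)$ are bounded independently of $n$.
\end{thm}

\begin{rem}
The main theorem of \cite{HO} (Theorem~1.1 there) is the existence of $r_n$
with bounded kernel and cokernel. It assumes (C1), (C2) and a third
condition (C3), that complex multiplication, if present, is by a maximal
order. We do not need (C3), and we use (C1) only to see that $\#G_n$ is even.
\end{rem}

Put $a_p:=p+1-\#\widetilde E(\F_p)$. Since
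$\#\widetilde E(\F_{p^3})=p^3+1-a_p^3+3pa_p$, the theorem has the following
consequence.

\begin{cor}\label{cor:iso}
In the situation of Theorem~\ref{thm:main}, if $p\ge5$ and
$a_p^3\not\equiv1\pmod p$, then $r_n$ is an isomorphism for every $n\ge1$.
\end{cor}

\begin{ex}
Take $E\colon y^2+y=x^3-7x+6$ and $p=7$. The conditions (C1) and (C2) for
this pair are checked in \cite[\S1.2 and \S3.3]{HO}. We have
$\#\widetilde E(\F_7)=12$, so $a_7=-4$ and $a_7^3\equiv-1\pmod7$.
Hence every $r_n$ is an isomorphism.
\end{ex}

\subsection{The relation with previous works}

The proof in \cite{HO} passes through the fine Selmer group over $K_n^E$.
It bounds $H^1(G_n,E[p^n])$ and $H^2(G_n,E[p^n])$ by means of Serre's open
image theorem, Lie algebra cohomology and the theory of complex
multiplication (\S5.1 there). It then studies the local restriction maps,
using Imai's theorem and the Tate curve (\S5.2), and finally compares two
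kinds of local conditions over $K_n^E$ (\S5.3).

We use none of these tools. The main point is that a subgroup of
$SL_2(\Z/p^n\Z)$ of even order contains $-1$, and so has no cohomology in
$(\Z/p^n\Z)^2$. This applies to $G_n$, and also to its decomposition group at
a supersingular prime $p$. It allows us to move the class group down to
$H^1(K_n,E[p^n])$ with no error at all, and to compare local conditions over
$K_n$. There the whole local $H^1$ at a bad place has order at most $9$.
What remains is an ordinary prime $p$, where we count cocycles directly.

Several of the ingredients are known. Killing cohomology with a homothety is
the classical lemma of Sah; for its use on division fields, see Lawson and
Wuthrich \cite[Lemma~3]{LW}, who credit Cha, and Matar and Nekov\'a\v r
\cite[\S5]{MN}. The work closest to ours in method is that of Prasad and
Shekhar \cite[\S\S3--4]{PS}, who combine this lemma with local computations
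to compare the class group of $\Q(E[p])$ with the $p$-Selmer group over $\Q$.
Dainobu \cite{Da} obtains related lower bounds for $\Q(E[p^n])$.
From \cite{HO} we take the module $S_n$ of \S\ref{ss:global}, its description
by class field theory and its relation to $A_n^E$. The triangular form of the
local Galois group at an ordinary prime, and the role of the cube of the
Frobenius eigenvalue, also appear in \cite[\S5.2]{HO}, and a related cocycle
computation modulo $p$ is in \cite[\S3]{LW}. Our proof of
Theorem~\ref{thm:main} does not quote any result of these papers.

\subsection*{Notation}
From now on $n\ge1$ is fixed, and $M:=E[p^n]$. For a field $F$ of
characteristic zero, $G_F$ is its absolute Galois group and
$F':=F(E[p^n])$. If $\mu_{p^n}\subseteq F$, the Weil pairing lets us regard
$\Gal(F'/F)$ as a subgroup of $SL(M)\simeq SL_2(\Z/p^n\Z)$.
The maximal unramified extension of a local field $F$ is written $F^{\ur}$.
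All places are finite; the infinite ones play no role, because $K_n$ is
totally imaginary.

\section{Consequences of the conditions (C1) and (C2)}

Each of the two conditions enters the proof through one lemma.

\begin{lem}\label{lem:C1}
If {\rm(C1)} holds, then $\#G_n$ is even.
\end{lem}

\begin{proof}
The image $H$ of $G_{K_\infty}$ in $GL(E[p])$ is a subquotient of $G_n$, so
it suffices to show that $\#H$ is even. If $p\nmid\#H$, then the degree of an
absolutely irreducible representation of $H$ in characteristic $p$ divides
$\#H$, as in characteristic zero (\cite[\S6.5 and \S15.5]{Se2}). Here the
degree is $2$. If $p\mid\#H$, then an element of order $p$ permutes the $p+1$
lines of $E[p]$ with orbits of sizes $1$ and $p$. Since $H$ fixes no line, it
is transitive on the lines, and $p+1$ divides $\#H$.
\end{proof}

\begin{lem}\label{lem:C2}
For every place $v\nmid p$ of $K_n$, we have
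\[
\#H^1(K_{n,v},M)=\bigl(\#E(K_{n,v})[p^n]\bigr)^2.
\]
In particular, {\rm(C2)} implies that $H^1(K_{n,v},M)=0$ at every place of
potentially multiplicative reduction.
\end{lem}

\begin{proof}
Write $H^i:=H^i(K_{n,v},M)$. As $v\nmid p$, Tate's Euler characteristic
formula reads $\#H^1=\#H^0\cdot\#H^2$. By local duality and the Weil pairing,
$\#H^2=\#H^0$. (See \cite[(7.3.1) and (7.2.6)]{NSW}.)
\end{proof}

\section{Selmer groups}

In this section, we define the two subgroups of $H^1(K_n,M)$ that we shall
compare, and recall three standard facts on reduction away from $p$.

\begin{defn}
Let $v$ be a place of $K_n$, and put $F:=K_{n,v}$. Let
$\delta\colon E(F)\to H^1(F,M)$ be the Kummer map. We define subgroups of
$H^1(F,M)$ by
\begin{align*}
\cF_v&:=0, &
\cU_v&:=\Ker\bigl(H^1(F,M)\to H^1(F',M)\bigr) &&\text{if }v\mid p,\\
\cF_v&:=\delta(E(F)), &
\cU_v&:=\Ker\bigl(H^1(F,M)\to H^1((F')^{\ur},M)\bigr) &&\text{if }v\nmid p.
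\end{align*}
Let $\Sel_{\cF}$ (resp.\ $\Sel_{\cU}$) be the group of classes in
$H^1(K_n,M)$ whose localization at every $v$ lies in $\cF_v$
(resp.\ $\cU_v$).
\end{defn}

Both groups are $R_n$-submodules of $H^1(K_n,M)$, and by definition
\[
\Sel_{\cF}=\Sel_p(K_n,E[p^n]).
\]

For a finite extension $F$ of $\Q_\ell$ with $\ell\ne p$, the following hold.
\begin{itemize}
\item[(R1)] If $E$ has good reduction over $F$, then $F'/F$ is unramified,
and $\delta(E(F))$ is the kernel of $H^1(F,M)\to H^1(F^{\ur},M)$.
The latter holds because $E(F^{\ur})$ is $p$-divisible and
$H^1(F^{\ur}/F,E(F^{\ur}))=0$
(\cite[VII.4.1]{Si1}, \cite[I.3.8]{Mi}).
\item[(R2)] If $E$ has potentially good reduction over $F$, then it has good
reduction over $F(E[m])$ for every $m\ge3$ prime to $\ell$, and in particular
over $F'$ (\cite[\S2]{ST}, \cite[IV.10.3]{Si2}).
\item[(R3)] If $E$ has additive reduction over $F$, then the points with
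non-singular reduction form a pro-$\ell$ subgroup of $E(F)$ of index at most
$4$ (\cite[VII.2.1, VII.2.2 and VII.6.1]{Si1}).
\end{itemize}

\section{Proof of the main result}

We identify $\Sel_{\cU}$ in terms of the class group in \S\ref{ss:global},
and compare $\cF_v$ with $\cU_v$ in \S\ref{ss:local}.

\subsection{Vanishing of Galois cohomology}\label{ss:global}

Put $S_n:=\Hom_{G_n}(C_n,M)$. This is an $R_n$-module, with
$(\sigma h)(a):=\sigma h(\sigma^{-1}a)$.

\begin{prop}\label{prop:global}
If {\rm(C1)} holds, then restriction to $K_n^E$ induces an isomorphism of
$R_n$-modules $\Sel_{\cU}\simeq S_n$.
\end{prop}

The proof rests on the following lemma.

\begin{lem}\label{lem:even}
If $G$ is a subgroup of $SL(M)$ of even order, then $H^i(G,M)=0$ for all
$i\ge0$.
\end{lem}

\begin{proof}
Take $z\in G$ of order $2$. As $p$ is odd, $M$ is the direct sum of the
$(\pm1)$-eigenspaces of $z$, and these are free over $\Z/p^n\Z$.
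The $(-1)$-eigenspace is non-zero, and its rank is even because $\det z=1$.
Hence $z=-1$. Thus $\langle z\rangle$ is normal in $G$, has order prime to
$p$, and fixes no non-zero element of $M$. So $H^j(\langle z\rangle,M)=0$ for
all $j\ge0$, and the Hochschild--Serre spectral sequence gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Write $L:=K_n^E$. By Lemmas~\ref{lem:C1} and \ref{lem:even}, both
$H^1(G_n,M)$ and $H^2(G_n,M)$ vanish. The inflation-restriction sequence
therefore gives an isomorphism of $R_n$-modules
\begin{equation}\label{eq:res}
H^1(K_n,M)\xrightarrow{\ \simeq\ }H^1(L,M)^{G_n}
=\Hom_{G_n}(G_L^{\mathrm{ab}},M).
\end{equation}
Class field theory identifies $C_n$, as a $\Gal(L/\Q)$-module, with the
quotient of $G_L^{\mathrm{ab}}$ by the decomposition groups above $p$ and the
inertia groups at all other places. So $S_n$ is the submodule of the right
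hand side of \eqref{eq:res} formed by the maps that vanish on $G_{L_w}$ for
all $w\mid p$ and on $G_{L_w^{\ur}}$ for all $w\nmid p$. Since
$L_w=(K_{n,v})'$ for every $w\mid v$, its inverse image under \eqref{eq:res}
is $\Sel_{\cU}$.
\end{proof}

\subsection{Boundedness of the local terms}\label{ss:local}

\begin{prop}\label{prop:away}
Assume {\rm(C2)}, and let $v\nmid p$ be a place of $K_n$. Then
$\cF_v\subseteq\cU_v$ with index at most $9$. The two groups are equal unless
$p=3$ and $E$ has additive reduction at $v$.
\end{prop}

\begin{proof}
Put $F:=K_{n,v}$. If the reduction over $F$ is good, then $\cF_v=\cU_v$ by
(R1). If it is potentially multiplicative, then both groups vanish by
Lemma~\ref{lem:C2}.

In the remaining case, the reduction is additive and potentially good.
By (R2), it is good over $F'$. A class in $\cF_v$ restricts to a Kummer class
over $F'$, which is unramified by (R1) for $F'$. Hence
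$\cF_v\subseteq\cU_v$. By (R3), the $p$-group $E(F)[p^n]$ has order at most
$4$. So Lemma~\ref{lem:C2} shows that $H^1(F,M)$ vanishes if $p\ge5$, and has
order at most $9$ if $p=3$.
\end{proof}

\begin{prop}\label{prop:p}
For the unique place $v$ of $K_n$ above $p$, we have $\#\cU_v\le t^4$.
\end{prop}

\begin{proof}
The field $F:=K_{n,v}=\Q_p(\mu_{p^n})$ is totally ramified of degree
$(p-1)p^{n-1}$ over $\Q_p$. Put $D:=\Gal(F'/F)\subseteq SL(M)$.
By inflation-restriction, $\cU_v\simeq H^1(D,M)$.

\smallskip\noindent
\textbf{(The supersingular case)}
The inertia group of $\Q_p$ acts on $E[p]$ through a cyclic group of order
exactly $p^2-1$ (\cite[\S1.11, Proposition~12]{Se1}). Hence $p^2-1$ divides
$[F':\Q_p]=(p-1)p^{n-1}\cdot\#D$. So $\#D$ is even, and $H^1(D,M)=0$ by
Lemma~\ref{lem:even}.

\smallskip\noindent
\textbf{(The ordinary case)}
Reduction maps $M$ onto $\widetilde E(\overline{\F}_p)[p^n]\simeq\Z/p^n\Z$.
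On this quotient, inertia acts trivially and the $p$-th power Frobenius acts
by a unit $\alpha$. Choose a basis of $M$ whose first vector generates the
kernel of reduction. Since $D\subseteq SL(M)$, the inertia subgroup of $D$
consists of upper triangular matrices with diagonal $(1,1)$, and is therefore
cyclic. Let $u$ be a generator, and let $g\in D$ lift the Frobenius of the
residue field $\F_p$ of $F$. Then $g$ and $u$ generate $D$, and
\[
g=\begin{pmatrix}\alpha^{-1}&*\\0&\alpha\end{pmatrix},\qquad
u=\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad
gu=u^kg,
\]
where $k$ is a positive integer with $k\equiv\alpha^{-2}\pmod{p^n}$.

A cocycle $c\colon D\to M$ is determined by $c(g)$ and $c(u)$.
Expanding $c(gu)=c(u^kg)$, we get
\[
B\,c(u)=(u^k-1)\,c(g),\qquad\text{where }B:=g-(1+u+\dots+u^{k-1}).
\]
Thus each value of $c(g)$ allows at most $\#\Ker(B)$ values of $c(u)$, and
there are at most $\#M\cdot\#\Ker(B)$ cocycles. The number of coboundaries is
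$\#M/\#M^D$, and $M^D\subseteq\Ker(g-1)$. Therefore
\[
\#H^1(D,M)\le\#\Ker(B)\cdot\#\Ker(g-1).
\]
The matrices $B$ and $g-1$ are upper triangular, with diagonals
\[
\bigl(\alpha^{-2}(\alpha-1),\ \alpha^{-2}(\alpha^3-1)\bigr)
\quad\text{and}\quad
\bigl(\alpha^{-1}-1,\ \alpha-1\bigr).
\]
Each of these four entries divides $\alpha^3-1$. The kernel of $\alpha^3-1$
on $\Z/p^n\Z$ is isomorphic to $\widetilde E(\F_{p^3})[p^n]$, which has order
at most $t$. So $\Ker(B)$ and $\Ker(g-1)$ each have order at most $t^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:away}, and since $\cF_v=0$ above $p$, we have
$\cF_v\subseteq\cU_v$ for every $v$. This gives an exact sequence
\[
0\longrightarrow\Sel_{\cF}\longrightarrow\Sel_{\cU}\longrightarrow
\prod_v\cU_v/\cF_v.
\]
By Propositions~\ref{prop:away} and \ref{prop:p}, the product has order at
most $9^st^4$. With Proposition~\ref{prop:global}, we obtain an injective
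$R_n$-homomorphism
\begin{equation}\label{eq:inj}
\Sel_p(K_n,E[p^n])\longrightarrow S_n
\end{equation}
whose cokernel has order at most $9^st^4$.

Finally, the right $G_\Q$-module $M_2(\Z/p^n\Z)$ is the direct sum of its two
rows. Each row is a copy of $M^\vee=\Hom(M,\Z/p^n\Z)$, with $\sigma$ acting
by $f\mapsto f\circ\sigma$. Hence
$A_n^E\simeq(M^\vee\otimes_{\Z[G_n]}C_n)^{\oplus2}$ as $R_n$-modules.
The pairing
\[
S_n\times(M^\vee\otimes_{\Z[G_n]}C_n)\longrightarrow\Z/p^n\Z,\qquad
(h,f\otimes a)\longmapsto f(h(a))
\]
is perfect by the tensor-hom adjunction. It is $G_\Q$-invariant, since
$(f\circ\sigma^{-1})\bigl((\sigma h)(\sigma a)\bigr)=f(h(a))$.
Thus $S_n^{\oplus2}\simeq(A_n^E)^\vee$ as $R_n$-modules, and the direct sum
of two copies of \eqref{eq:inj} is the required map $r_n$. \qed

\end{document}
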